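\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{The directed switching game on oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Oriented matroid, Shannon switching game, Maker--Breaker game, Disjoint bases.}

\begin{abstract}
In the \emph{switching game} on a matroid, Alice claims elements, Bob deletes them, and Alice tries to span a given element $e$. By Lehman's theorem she wins as the second player if $e$ lies in the common closure of two disjoint sets that avoid it.

In the \emph{directed} game, played on an oriented matroid, Alice has to give each element a sign at the moment she claims it, and she needs a positive circuit through $e$. Let $f(a,b)$ be the least number of disjoint sets with a common closure that guarantees her a win, when she plays $a$ elements per turn and Bob plays $b$. A conjecture of Hamidoune and Las Vergnas from 1986 predicts that signs cost nothing, so that $f(1,1)=2$.

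We prove the weak form of this conjecture: $f(1,1)$ is finite, and in fact at most $12$. More generally, $f(a,b)$ is finite exactly when $a\geq b$, and then $b+1\leq f(a,b)\leq b+2\log_2 b+11$. The undirected threshold is $b+1$, so the two thresholds agree asymptotically. We also show that $k$ disjoint bases allow Alice to obtain $(1/4-o(1))k$ elements of each sign in every cocircuit, and that the constant $1/4$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an oriented matroid on a finite set $E$ (our reference for oriented matroids is \cite{BLSWZ}). The basic example is a family $(v_x)_{x\in E}$ of vectors in a real vector space. Its signed circuits are the sign patterns of minimal linear dependencies, and its \emph{covectors} are the sign patterns of linear functionals evaluated on the family. A circuit or a cocircuit is \emph{positive} if it has no negative entry.

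Fix an element $e\in E$. In the \emph{switching game} two players, Alice and Bob, take turns choosing unplayed elements of $E\setminus e$. Alice keeps her elements and Bob deletes his. Alice wins if her elements span $e$. The game was invented by Shannon for graphs and solved by Lehman \cite{Le64} for all matroids (see also Edmonds \cite{Ed65}). Alice wins as the second player if and only if $E\setminus e$ contains two disjoint sets with the same closure, and this closure contains $e$.

In this note we study the \emph{directed switching game} of Hamidoune and Las Vergnas \cite{HaLa86}. Here Alice also gives a sign to each element when she takes it, and she cannot change the sign later. She wins if, after her negative elements are reoriented, $e$ and some of her elements form a positive circuit. In the basic example she takes $v_x$ or $-v_x$ and wants $-v_e$ to lie in the cone generated by her vectors. The difficulty is that the correct sign of an element depends on moves that Bob has not made yet.

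Hamidoune and Las Vergnas conjectured that the directed game always has the same winner as the undirected one. They proved this for graphic and cographic oriented matroids. Forge and Vieilleribi\`ere \cite{FoVi09} proved it for Lawrence oriented matroids, and Chatelain and Ram\'{\i}rez Alfons\'{\i}n \cite{ChRa12} for a class of unions of uniform oriented matroids of ranks one and two. All these results concern special classes. We know of no earlier proof that some fixed number of sets, in place of Lehman's two, is enough in general, or even for real vectors.

We allow the players to make several moves at once. In the $(a:b)$ game Alice plays $a$ elements per turn and Bob plays $b$. Let $f(a,b)$ be the least $k$ such that Alice, moving second, wins the directed $(a:b)$ game whenever $E\setminus e$ contains $k$ disjoint sets whose common closure contains $e$. If there is no such $k$, put $f(a,b)=\infty$. The conjecture predicts $f(1,1)=2$. For $a\geq b$ the undirected counterpart of $f(a,b)$ equals $b+1$. Indeed, one turn of Bob leaves one of $b+1$ sets intact, and Alice uses it to repair the others as in Lehman's proof, while $b$ sets may be destroyed at once.

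In Corollary \ref{directed} we prove that
$$f(a,b)\leq b+2\log_2 b+11\qquad\text{whenever } a\geq b.$$
In particular $f(1,1)\leq 12$. This settles the weak form of the conjecture, which asks for a bound independent of the rank, and it shows that the directed and undirected thresholds are asymptotically equal as $b$ grows. We do not determine $f(1,1)$, so the conjecture in its exact form is not decided here. In Theorem \ref{many} we show that in the $(1:1)$ game $k$ disjoint bases give Alice $(1/4-o(1))k$ elements of each sign in every cocircuit. Theorem \ref{bob} shows that the condition $a\geq b$, the leading term $b$ and the constant $1/4$ are all best possible.

The strategy takes the general idea of a reserve from Laso\'n's proof \cite{La17} that the game chromatic number of a matroid is at most twice its chromatic number. There Alice holds a double reserve, two admissible colors for every uncolored element. A move of Bob damages this reserve in one place only, and one move of Alice restores it. In our game Alice holds two unplayed elements for every sign that she may still have to choose. We count these signs with the weighted majority potential of Littlestone and Warmuth \cite{LiWa94}, a relative of the Erd\H{o}s--Selfridge potential \cite{ErSe73}. Summing such a potential over all cocircuits would cost a factor logarithmic in the rank, already for direct sums. To keep the damage local we split the game along tight sets, as is usual in matroid packing. The new point is that composition of covectors makes this splitting free of charge. It plays the role that the augmentation axiom plays in \cite{La17}.

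\section{A strategy for Alice}

The strategy uses only one of the covector axioms, so we describe it for a wider class of games. The \emph{support} of a sign vector $X\in\{+,-,0\}^E$ is the set $\supp X$ of its nonzero coordinates. The \emph{composition} $X\circ Y$ equals $X$ on $\supp X$ and equals $Y$ elsewhere. A \emph{system} on $E$ is a set $\LL$ of sign vectors that contains $0$ and is closed under composition. A \emph{support of $\LL$} is the support of one of its members. For such a set $D$, let $N(D)$ be the number of members with support exactly $D$. Let $\rho(D)$ be the largest $j$ for which there is a chain of supports $\emptyset=D_0\subsetneq\dots\subsetneq D_j=D$.

In the $(a:b)$ \emph{hitting game} on $\LL$ all elements of $E$ are initially \emph{free}. In his turn Bob deletes at most $b$ free elements, possibly none. In her turn Alice gives signs to $a$ free elements, or to all of them if fewer remain. Deleted and signed elements are no longer free. Bob starts, and the game ends when no free element is left. An element $x$ \emph{hits} a sign vector $X$ if Alice has signed $x$ and her sign equals $X(x)$. We write $h(X)$ for the number of elements that hit $X$.

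\begin{theorem}\label{general}
Let $a\geq b\geq 1$ and $m\geq 0$ be integers, let $1<\mu<2$, and put $c=m+1+\lfloor b/2\rfloor$. Suppose that every nonempty support $D$ of a system $\LL$ satisfies
\begin{equation}\label{hyp}
|D|\geq 2\lfloor\log_\mu N(D)\rfloor+2c\rho(D).
\end{equation}
Then in the $(a:b)$ hitting game Alice can guarantee that at the end
$$h(X)>\frac{m\ln\mu}{\ln(\mu/(2-\mu))}\qquad\text{for every nonzero }X\in\LL.$$
In particular, she can hit every nonzero member of $\LL$ if every nonempty support $D$ satisfies
\begin{equation}\label{hyp2}
|D|\geq 2\lfloor\log_2 N(D)\rfloor+2(1+\lfloor b/2\rfloor)\rho(D).
\end{equation}
\end{theorem}

\begin{proof}
Put $\theta=(2-\mu)/\mu$, so that $0<\theta<1$ and $(1+\theta)/2=1/\mu$. Let $U$ be the current set of free elements.

Alice maintains a partition of $E$ into nonempty sets, called \emph{boards}, together with a system $\LL_P$ on each board $P$. They will always have the following property:
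\begin{equation}\label{cover}
\text{each nonzero }X\in\LL\text{ restricts to a nonzero member of some }\LL_P.
\end{equation}
At the start the only board is $E$, with the system $\LL$. For a nonempty support $D$ of $\LL_P$ define
$$W(D)=\sum_{Z\in\LL_P,\ \supp Z=D}\theta^{h(Z)},\qquad
\varphi(D)=\lfloor\log_\mu W(D)\rfloor+c\rho(D),$$
where $h(Z)$ counts the hits inside $P$ and $\rho$ is computed in $\LL_P$. The \emph{slack} of $D$ is the integer
$$s(D)=|D\cap U|-2\varphi(D).$$
The \emph{deficit} of $P$ is the least integer $d\geq0$ such that every nonempty support of $\LL_P$ has slack at least $-d$. A board is \emph{live} if it contains a free element. Alice will never split a board that is not live, so the deficit of such a board never changes. Her invariant is that before each turn of Bob
\begin{equation}\label{inv}
\text{live boards have deficit }0\text{, and all boards have deficit at most }b.
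\end{equation}
Initially $W(D)=N(D)$ and $U=E$, so (\ref{inv}) follows from (\ref{hyp}).

\smallskip
\emph{Splitting a board.} Let $S\neq P$ be a nonempty support of $\LL_P$. To \emph{split} $P$ at $S$ is to replace it by the boards $S$ and $P\setminus S$, with the systems
$$\LL'=\{X|_S: X\in\LL_P,\ \supp X\subset S\},\qquad
\LL''=\{X|_{P\setminus S}: X\in\LL_P\}.$$
A nonzero member of $\LL_P$ restricts to a nonzero member of $\LL'$ if its support lies in $S$, and to a nonzero member of $\LL''$ otherwise. Thus (\ref{cover}) is preserved. The supports of $\LL'$ are the supports of $\LL_P$ contained in $S$, and their slacks are unchanged.

Let $D$ be a nonempty support of $\LL''$. We mark the quantities computed in $\LL''$ with two primes. We claim that $S\cup D$ is a support of $\LL_P$ and that
\begin{equation}\label{split}
s''(D)\geq s(S\cup D)-s(S).
\end{equation}
Take $Y\in\LL_P$ with support $S$ and $Z\in\LL''$ with support $D$. Choose $X\in\LL_P$ whose restriction to $P\setminus S$ is $Z$. Then $Y\circ X\in\LL_P$ equals $Y$ on $S$ and $Z$ on $P\setminus S$. It has support $S\cup D$, it is hit $h(Y)+h(Z)$ times, and it determines the pair $(Y,Z)$. Hence
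$$W(S\cup D)\geq W(S)\,W''(D).$$
Moreover, adding $S$ to every term of a chain of supports of $\LL''$ gives a chain of supports of $\LL_P$. Therefore $\rho(S\cup D)\geq\rho(S)+\rho''(D)$. Since $\lfloor u+v\rfloor\geq\lfloor u\rfloor+\lfloor v\rfloor$, we obtain $\varphi(S\cup D)\geq\varphi(S)+\varphi''(D)$. As $S$ and $D$ are disjoint, (\ref{split}) follows.

Now suppose that $S$ is inclusion-minimal among the nonempty supports of $\LL_P$ with slack at most $0$, and let $d$ be the deficit of $P$. Then $-d\leq s(S)\leq 0$. By minimality the new board $S$ has deficit $-s(S)$. By (\ref{split}) all slacks on $P\setminus S$ are at least $-d-s(S)$, so this board has deficit at most $d+s(S)$. The two new deficits therefore add up to at most $d$.

\smallskip
\emph{One round of the game.} Assume (\ref{inv}), and let $\Delta$ be the sum of the deficits of the live boards. A deletion changes no value of $\varphi$. It lowers slacks by at most $1$, and only on one board. So after Bob's turn $\Delta\leq b$, and every board still has deficit at most $b$.

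Alice makes each of her moves as follows. As long as some live board $P$ has a nonempty support different from $P$ with slack at most $0$, she splits $P$ at a minimal such support. This process stops, because the number of boards grows. By the previous paragraph on deficits, it does not increase $\Delta$ and it creates no deficit larger than $b$. When it stops, on every live board $P$ all nonempty supports other than $P$ itself have slack at least $1$.

She now chooses a live board $P$, with positive deficit if there is one, and any free element $x\in P$. If $P$ is not a support of $\LL_P$, she signs $x$ arbitrarily. Otherwise every member with support $P$ is nonzero at $x$. Those with one of the two signs at $x$ carry at least half of the sum $W(P)$, and Alice gives $x$ this sign. Then $W(P)$ is multiplied by at most $(1+\theta)/2=1/\mu$. So $\varphi(P)$ drops by at least $1$ while $|P\cap U|$ drops by $1$, and $s(P)$ grows by at least $1$. For any other nonempty support $D$ of $\LL_P$ the value $W(D)$ does not grow, so $s(D)$ drops by at most $1$ and remains nonnegative. The other boards are not affected.

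Thus no deficit grows, and if $\Delta$ was positive, it drops by at least $1$. Since $a\geq b$, at the end of her turn $\Delta=0$. (If she runs out of free elements, then no board is live.) The invariant (\ref{inv}) is restored.

\smallskip
\emph{The end of the game.} Whoever moves last, in the final position $U=\emptyset$ and all deficits are at most $b$. So every nonempty support $D$ on every board has $\varphi(D)\leq\lfloor b/2\rfloor$. Since $\rho(D)\geq1$, this gives $\lfloor\log_\mu W(D)\rfloor\leq-m-1$, that is, $W(D)<\mu^{-m}$. Let $X\in\LL$ be nonzero, and let $Z$ be its restriction given by (\ref{cover}). Then
$$\theta^{h(X)}\leq\theta^{h(Z)}\leq W(\supp Z)<\mu^{-m},$$
which is the required bound on $h(X)$.

For the last statement take $m=0$, and take $\mu$ so close to $2$ that $\lfloor\log_\mu N(D)\rfloor=\lfloor\log_2N(D)\rfloor$ for all supports $D$.
\end{proof}

We turn to oriented matroids, and use the following standard facts \cite[Chapters 3 and 4]{BLSWZ}.
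\begin{enumerate}
\item[(O1)] The covectors of $M$ form a system that is closed under negation and contains all signed cocircuits. Its supports are exactly the complements of the flats of $M$.
\item[(O2)] If the supports of a covector and a signed circuit intersect, then on this intersection the two sign vectors agree somewhere and disagree somewhere.
\item[(O3)] The covectors of a restriction $M|A$ are the restrictions to $A$ of the covectors of $M$.
\item[(O4)] Every element lies in a positive circuit or in a positive cocircuit.
\end{enumerate}
We also use the Sauer--Shelah lemma \cite{Sa72,Sh72}. It says that a subset of $\{+,-\}^n$ with more than $\sum_{i\leq t}\binom{n}{i}$ members takes all $2^{t+1}$ values on some $t+1$ coordinates. By the hitting game on $M$ we mean the game on its covectors.

\begin{lemma}\label{count}
Suppose that $M$ has $k$ disjoint bases. Let $D$ be a nonempty support of its covectors, and write $n=|D|$ and $\rho=\rho(D)$. Then $n\geq k\rho$, and
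$$N(D)\leq(1+\tau)^n\tau^{-\rho}\qquad\text{for every }0<\tau\leq1.$$
\end{lemma}

\begin{proof}
Let $F=E\setminus D$. By (O1), $F$ is a flat and $\rho=r(E)-r(F)$, where $r$ is the rank function. Every base has at least $\rho$ elements outside $F$, so $n\geq k\rho$.

Let $B$ be a base of $F$, and let $T\subset D$ have $\rho+1$ elements. The set $B\cup T$ has $r(E)+1$ elements, so it contains the support of a signed circuit $C$. This support meets $T$, because $B$ is independent. A covector with support $D$ vanishes on $B$, so by (O2) it cannot agree with $C$ on all of $T\cap\supp C$. Hence these covectors do not take all values on $T$. The Sauer--Shelah lemma gives
$$N(D)\leq\sum_{i\leq\rho}\binom{n}{i}\leq\tau^{-\rho}\sum_{i=0}^n\binom{n}{i}\tau^i=(1+\tau)^n\tau^{-\rho}.\qedhere$$
\end{proof}

For real vectors, the conclusion of the next theorem says that the signed vectors of Alice generate the span of the whole family as a cone.

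\begin{theorem}\label{main}
Let $a\geq b\geq1$, and let $M$ be an oriented matroid with at least $b+2\log_2b+11$ disjoint bases. Then in the $(a:b)$ hitting game on $M$ Alice can hit every nonzero covector. In particular, $12$ disjoint bases suffice in the $(1:1)$ game.
\end{theorem}

\begin{proof}
We verify (\ref{hyp2}). Put $k_0=b+2\log_2b+11$ and $\tau=1/(11b)$. By Lemma \ref{count} it is enough to show that $n\geq k_0\rho$ implies
$$n\bigl(\tfrac12-\log_2(1+\tau)\bigr)\geq\rho\bigl(\log_2(11b)+1+\lfloor b/2\rfloor\bigr).$$
The coefficient of $n$ is positive, so we may take $n=k_0\rho$. The inequality then reads
$$k_0\log_2(1+\tau)+\log_211\leq 4.5+b/2-\lfloor b/2\rfloor.$$
For $b=1$ the right side is $5$. The left side is $\log_2(12^{12}/11^{11})$, and $12^{12}/11^{11}<31.3$. For $b\geq2$ we have $k_0\leq 3b+9\leq 7.5b$, so the left side is at most $7.5/(11\ln2)+\log_211<4.45$.
\end{proof}

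\begin{corollary}\label{directed}
If $a\geq b\geq 1$, then $f(a,b)\leq b+2\log_2b+11$. In particular, $f(1,1)\leq12$.
\end{corollary}

\begin{proof}
Let $k_0=b+2\log_2b+11$, $k=\lfloor k_0\rfloor$ and $\tau=1/(11b)$. We first note that Theorem \ref{main} holds with $k$ disjoint bases. For $b\in\{1,2\}$ there is nothing to check, since $k=k_0$. For $b\geq3$ we have $k>k_0-1$, so by the same computation it is enough that
$$k\log_2(1+\tau)+\log_211\leq 4+b/2-\lfloor b/2\rfloor+\tfrac12(k-k_0+1).$$
Using $k\leq k_0$ and $\log_2(1+\tau)\leq\tau/\ln 2$, the left side is less than $3.46+0.132\,k_0/b$. The ratio $k_0/b$ decreases for $b\geq3$. It is less than $6$ at $b=3$ and less than $4$ at $b=6$. This settles all odd $b\geq3$ and all $b\geq6$. In the remaining case $b=4$ we again have $k=k_0$.

Now let $A\subset E\setminus e$ be the union of $k$ disjoint sets whose common closure contains $e$. Then $M|A$ has $k$ disjoint bases. Alice follows her strategy for the hitting game on $M|A$ as long as $A$ has free elements, and ignores the deletions outside $A$. Let $R$ be the set of her elements in $A$ at the end, and let $\sigma$ denote their signs.

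Restrict $M$ to $R\cup e$ and reorient the negative elements of $R$. If $e$ lies in a positive circuit, Alice has won. Otherwise, by (O4) and (O3), there is a covector $Y$ of $M$ with $Y(e)=+$ and $Y(x)\in\{0,\sigma(x)\}$ for all $x\in R$. The zero set of $Y$ is a flat that misses $e$, so it does not contain $A$. Hence $-Y|_A$ is a nonzero covector of $M|A$ that is hit by no element. This contradicts the choice of her strategy.
\end{proof}

The logarithmic term in this bound comes from the number of covectors. We do not know whether it is needed.

\begin{question}
Is $f(b,b)-b$ bounded by an absolute constant?
\end{question}

With more bases Alice can hit every covector many times. For graphic matroids and $b=1$ she gets $\lfloor k/4\rfloor$ hits from $k$ bases, by playing the arborescence game of \cite{HaLa86} towards and away from a root on separate pairs of spanning trees. Up to a lower order term, the same holds for all oriented matroids.

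\begin{theorem}\label{many}
Let $a\geq b\geq1$, and let $M$ be an oriented matroid with $k\geq1$ disjoint bases. In the $(a:b)$ hitting game on $M$ Alice can hit every nonzero covector at least
$$\frac{k-b}{4}-\sqrt{k(1+\ln k)}$$
times. In particular, after her reorientation every signed cocircuit contains at least this many of her elements with each sign.
\end{theorem}

\begin{proof}
Put $L=1+\ln k$ and $\delta=\sqrt{L/k}$. We may assume that $(k-b)/4>\sqrt{kL}$. Then $k>16L\geq16$ and $\delta<1/4$. We apply Theorem \ref{general} with
$$\mu=\exp(\delta),\qquad c=\lfloor k/2-\sqrt{kL}\rfloor,\qquad m=c-1-\lfloor b/2\rfloor.$$
Note that $m>(k-b)/2-\sqrt{kL}-2>\sqrt{kL}-2>0$.

Let $D$ be a nonempty support, and put $y=|D|/\rho(D)$. Lemma \ref{count} gives $y\geq k$, and with $\tau=1/y$ it gives $\ln N(D)\leq\rho(D)(1+\ln y)$. So (\ref{hyp}) follows from
$$\frac y2-\frac{1+\ln y}{\delta}\geq c.$$
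The left side increases for $y\geq2/\delta$, and $2/\delta\leq2\sqrt k\leq k$. At $y=k$ it equals $k/2-\sqrt{kL}\geq c$. Thus (\ref{hyp}) holds.

Finally, $(2-\mu)/\mu=2\exp(-\delta)-1\geq1-2\delta$, and therefore $\ln(\mu/(2-\mu))\leq2\delta/(1-2\delta)$. By Theorem \ref{general}, every nonzero covector $X$ has
$$h(X)>m\Bigl(\frac12-\delta\Bigr)
\geq\Bigl(\frac{k-b}{2}-\sqrt{kL}-2\Bigr)\Bigl(\frac12-\delta\Bigr)
\geq\frac{k-b}{4}-\sqrt{kL}.$$
In the last step we used $k\delta=\sqrt{kL}$ and $\delta\sqrt{kL}=L\geq1$. The second assertion follows by applying the first to a signed cocircuit and to its negative.
\end{proof}

\section{A strategy for Bob}

The examples that limit our bounds are graphic. Take a path of length $r$, replace each edge by a \emph{bundle} of $k$ parallel edges, and join the two ends of the path by an edge $e$. Direct the edges arbitrarily, and let $M_{k,r}$ be the resulting oriented matroid. Then $M_{k,r}\setminus e$ is the union of $k$ disjoint bases of $M_{k,r}$, and every circuit through $e$ meets every bundle. Part (i) below is the box game argument of Chv\'atal and Erd\H{o}s \cite{ChEr78}, which we include for completeness.

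\begin{theorem}\label{bob}
Suppose that Bob moves first.
\begin{enumerate}
\item[(i)] If $a<b$, then for every $k$ he wins the directed $(a:b)$ game on $M_{k,r}$ with $r=(a+b)^k$. Hence $f(a,b)=\infty$.
\item[(ii)] If $k\leq b$, then he wins the directed $(a:b)$ game on $M_{k,r}$. Hence $f(a,b)\geq b+1$.
\item[(iii)] In the $(b:b)$ hitting game on $M_{k,r}\setminus e$ he can ensure that some signed cocircuit is hit at most $k/4$ times.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), we show by induction on $j\leq k$ that Bob can reach, at the start of one of his turns, a position with $(a+b)^{k-j}$ bundles that have exactly $j$ deleted edges and no edge of Alice. This is clear for $j=0$. Suppose it holds for some $j<k$, and put $T=(a+b)^{k-j-1}$. In each of his next $T$ turns Bob picks $b$ of these bundles that neither player has touched since that position, and deletes one edge from each. He can do so, because before each of these turns at most $(a+b)(T-1)$ of them have been touched. After these $T$ rounds at least $(b-a)T\geq T$ of the bundles he picked contain no edge of Alice. This completes the induction. For $j=k$ a whole bundle is deleted, and Bob wins.

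For (ii), he deletes a whole bundle in his first turn.

For (iii), he deletes edges of one bundle for as long as he can, so Alice gets at most $k/2$ of its edges. The bundle is a cocircuit of $M_{k,r}\setminus e$. Each of her edges in it hits exactly one of its two signings.
\end{proof}

For general systems the factor two in the reserve of Alice is exactly right. Already for $b=1$, condition (\ref{hyp2}) cannot be weakened by a single element.

\begin{theorem}\label{sharp}
For every $j\geq0$ there is a system with a single nonempty support $D$, such that $N(D)=2^j$, $|D|=2j+1$, and Bob can keep a nonzero member from being hit in the $(1:1)$ hitting game.
\end{theorem}

\begin{proof}
Let $D$ consist of an element $z$ and $j$ disjoint pairs. Take $0$ together with all $X\in\{+,-\}^D$ that are positive at $z$ and constant on each pair. This is a system. Bob first deletes $z$, and then always deletes the partner of the element that Alice has just signed. She ends with one element of each pair. The member that is opposite to her sign on each pair is not hit.
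\end{proof}

A uniform oriented matroid of rank $r$ on $9r$ elements has $2\sum_{i<r}\binom{9r-1}{i}$ covectors of full support \cite{BLSWZ}, and this exceeds $2^{9r/2}$ for large $r$. In view of Theorem \ref{sharp}, a bound on $f(1,1)$ much below $12$ would have to use more about covectors than their number and their closure under composition. We end by asking whether signs cost at most a factor of two.

\begin{question}
Is $f(1,1)\leq4$?
\end{question}

\end{document}
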